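\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EDS}{\mathbf{EDS}}

\begin{document}

\title{The geometry of aperiodic automata and their reset words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automaton is aperiodic if its transition monoid has only trivial subgroups. For the length of shortest reset words in this class, the published lower bounds are linear and the published upper bounds are quadratic. We prove that a strongly connected aperiodic automaton with $n$ states has a reset word of length at most $n^{3/2+o(1)}$. The proof regards words as $1$-Lipschitz maps of the comparability graph of an invariant order, and studies the image of an idempotent in a scaling limit. It applies to all strongly connected automata preserving a chain of partial orders. We further prove the bound $O(n\log^3n)$, optimal up to the logarithmic factor, for all synchronizing aperiodic automata with transition monoid in $\EDS$, and in particular for those with commuting idempotents.
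\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove two upper bounds on the length of \emph{reset words} of \emph{aperiodic automata}. The first lowers the exponent from $2$ to $3/2$ in the strongly connected case. The second gives the optimal exponent $1$ under a condition on the idempotents of the transition monoid.

The proofs draw on order-preserving maps, metric geometry, and the representation theory of monoids. The main observation is that a strongly connected automaton with an invariant order behaves, after a short word has been applied, much like a vertex-transitive graph. At a scale where its growth is slower than quadratic, it must therefore look like a line, and a line can be folded in half.

We first fix the terminology and recall what is known, and then state the results and describe the plan of the paper.

\subsection{Synchronizing automata}

An \emph{automaton} is a set $Q$ of $n$ states together with a finite alphabet whose letters act as maps $Q\to Q$. Words act on the right, $q\mapsto q.w$, and the maps so obtained form the \emph{transition monoid}. A word \emph{collapses} a set if it is constant on it. A \emph{reset word} is one that collapses $Q$, and the automaton is \emph{synchronizing} if it has one. The \v Cern\'y conjecture predicts that length $(n-1)^2$ then suffices; see~\cite{VolkovList} for the known cases.

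The automaton is \emph{strongly connected} if any state can be sent to any other. Its \emph{diameter} is then the least $D$ such that this can always be done by a word of length at most $D$. Note that $D\le n-1$.

\subsection{Aperiodic automata}

An automaton is \emph{aperiodic} if, for every word $w$, the words $w^k$ and $w^{k+1}$ act in the same way for large $k$. Trahtman~\cite{Trahtman} proved that a synchronizing aperiodic automaton has a reset word of length at most $n(n-1)/2$. His tool is a \emph{stable order}, that is, a partial order on $Q$ preserved by all letters. Volkov~\cite{Volkov} isolated the following property, under the name of weak monotonicity. The \emph{components} of an order are those of its comparability graph.

\begin{definition}\label{def.chain}
An automaton \emph{preserves a chain of partial orders} if it has congruences $\pi_0\subset\dots\subset\pi_\ell$, going from equality to $Q\times Q$, such that for each $i<\ell$ the quotient $Q/\pi_i$ has a stable order whose components are the images of the $\pi_{i+1}$-classes.
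\end{definition}

All aperiodic automata have this property (Lemma~\ref{lem.trahtman}). In the strongly connected case, Volkov obtained the bound $\lfloor n(n+1)/6\rfloor$. To our knowledge, neither bound has been improved in the literature. On the other side, the slowest known aperiodic automata, due to Ananichev, need only $n+\lfloor n/2\rfloor-2$ letters, and no strongly connected example is known to need more than $n-1$~\cite[item B2]{VolkovList}. The true order of growth is an open problem.

\subsection{Main results}

\begin{theorem}\label{thm.main}
For every $\eps>0$ there is a constant $C_\eps$ with the following property. Any strongly connected automaton with $n$ states and diameter $D$ which preserves a chain of partial orders has a reset word of length at most
\[
C_\eps\,D\,n^{1/2+\eps}.
\]
In particular, any strongly connected aperiodic automaton has a reset word of length at most $C_\eps n^{3/2+\eps}$.
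\end{theorem}

A finite monoid belongs to $\EDS$ if, in the submonoid generated by its idempotents, every regular $\JJ$-class is closed under products. This holds for example when the idempotents commute. Almeida and Steinberg~\cite{AS} proved the bound $n(n-1)/2$ for synchronizing automata with transition monoid in $\EDS$, and it is attained by examples of Rystsov~\cite{Rystsov}. In the aperiodic case the answer is very different.

\begin{theorem}\label{thm.eds}
A synchronizing aperiodic automaton with $n$ states and transition monoid in $\EDS$ has a reset word of length $O(n\log^3n)$.
\end{theorem}

The single letter $i\mapsto\max(i-1,1)$ on $\{1,\dots,n\}$ shows that $n-1$ letters may be needed. Neither theorem restricts the size of the alphabet. We do not obtain a linear bound, and arbitrary aperiodic automata with a sink state are not covered.

\subsection{Outline}

Section~\ref{sec.background} collects the facts we need about stable orders, metric spaces, and simple modules.

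In Section~\ref{sec.flat}, we introduce \emph{flat scales}, at which a short word maps any ball onto something as small as a segment, and show that subquadratic growth produces one.

In Section~\ref{sec.thin}, we use flat scales to map large sets close to a path or a cycle, which we then fold. Theorem~\ref{thm.main} is derived in Section~\ref{sec.reset}.

Section~\ref{sec.eds} proves Theorem~\ref{thm.eds} and is independent of Sections~\ref{sec.flat}--\ref{sec.reset}. Section~\ref{sec.problems} lists some remaining questions, and Appendix~\ref{app.graphs} contains a lemma on graphs.

\section{Background}\label{sec.background}

We discuss stable orders in Section~\ref{ss.orders}, the associated metric in Section~\ref{ss.metric}, two classical theorems from topology in Section~\ref{ss.topology}, and simple modules in Section~\ref{ss.simple}. Constants in $O(\cdot)$ are absolute, while those in $O_\eps(\cdot)$ may depend on $\eps$.

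\subsection{Stable orders}\label{ss.orders}

We include the short proof of the following lemma for completeness.

\begin{lemma}[\cite{Trahtman,Volkov}]\label{lem.trahtman}
An aperiodic automaton preserves a chain of partial orders.
\end{lemma}

\begin{proof}
The components of a stable order form a congruence, and quotients of aperiodic automata are aperiodic. It therefore suffices to find a nontrivial stable order when $n\ge2$.

Let $E$ be a terminal strongly connected component of the graph of the action on ordered pairs of distinct states. Any word sends a pair in $E$ into $E$ or into the diagonal. Suppose that the relation $E$ has a directed cycle, and take a shortest one, $p_1,p_2,p_3,\dots$. Choose $w$ sending $(p_1,p_2)$ to $(p_2,p_3)$, and the least $k\ge1$ with $p_1.w^k=p_1.w^{k+1}$. Then $w^{k-1}$ identifies $p_2$ with $p_3$ but not with $p_1$, which yields a shorter cycle. Hence $E$ is acyclic, and its reflexive transitive closure is a stable order.
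\end{proof}

\subsection{The metric of an order}\label{ss.metric}

For a finite poset, let $d$ be the distance in the comparability graph, and $B(x,r)$ the closed ball of radius $r$ around $x$. Walks are allowed to pause at a vertex. A subset $X$ is \emph{connected} if it induces a connected subgraph, and then $d_X$ denotes the distance in that subgraph. Unless stated otherwise, diameters of sets refer to $d$.

An order-preserving map $w$ sends walks to walks. Thus it is $1$-Lipschitz, it preserves connectedness, and $B(x,r).w\subseteq B(x.w,r)$. The next lemma is the device behind the bounds of~\cite{Trahtman,Volkov}.

\begin{lemma}\label{lem.pinch}
Consider a family of order-preserving self-maps of a finite poset such that any element is sent to any other by some member. For an integer $r\ge0$, any ball of radius $r$ is collapsed by a product of $2r$ members.
\end{lemma}

\begin{proof}
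Send the center $x$ to a maximal element, and then to a minimal one. The first map identifies with $x$ all elements above it, and the second all elements below it. The radius has therefore dropped by one.
\end{proof}

For $\sigma\ge0$, let $N_\sigma(X)$ be the least number of sets of diameter at most $\sigma$ needed to cover $X$. We have $N_0(X)=|X|$ and $N_\sigma(X.w)\le N_\sigma(X)$.

\subsection{Compact semigroups and homogeneous spaces}\label{ss.topology}

A metric space is \emph{proper} if its closed balls are compact.

\begin{theorem}[see~\cite{HM}]\label{thm.compact}
A nonempty compact Hausdorff topological semigroup $S$ contains an idempotent $p$ such that $pSp$ is a group.
\end{theorem}

\begin{theorem}[Montgomery--Zippin~\cite{MZ}; see~\cite{Gromov}]\label{thm.mz}
Let $Y$ be a proper geodesic metric space of finite topological dimension whose isometry group is transitive. Then this group is a Lie group, and $Y$ is a manifold.
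\end{theorem}

Recall that topological dimension is at most Hausdorff dimension. If the latter is less than $2$, then $Y$ is thus isometric to a point, a line, or a circle.

\subsection{Simple modules of aperiodic monoids}\label{ss.simple}

Let $J$ be a regular $\JJ$-class of a finite aperiodic monoid $M$. By Rees's theorem, the elements of $J$ can be written as pairs $(i,\lambda)$, and there is a $0$-$1$ matrix $(p_{\lambda i})$ without zero rows or columns such that $(i,\lambda)(i',\lambda')$ equals $(i,\lambda')$ if $p_{\lambda i'}=1$, and lies outside $J$ otherwise. Fix $i_0$. The span of the elements $(i_0,\lambda)$ is a right $\R M$-module, in which products leaving $J$ are set to zero.

\begin{theorem}[Clifford, Munn, Ponizovski\u\i; see~\cite{GMS}]\label{thm.cmp}
Every simple $\R M$-module is, for some $J$, the quotient of this module by the subspace of vectors annihilated by $J$.
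\end{theorem}

This quotient is the row space of $(p_{\lambda i})$, the class of $(i_0,\lambda)$ being row $\lambda$.

\section{Flat scales}\label{sec.flat}

In this section we show that subquadratic growth forces one-dimensional behavior. After a covering lemma in Section~\ref{ss.cover}, this is proved in Section~\ref{ss.limit} by passing to a limit.

Throughout Sections~\ref{sec.flat} and~\ref{sec.thin}, the automaton is strongly connected and carries a stable order. It has at most $n$ states and diameter at most $D$, where $n\ge2$ and $D\ge1$. A \emph{move} is a word of length at most $D$. Note that any ball is mapped into any other ball of the same radius by some move.

\begin{definition}
An integer $\tau\ge100$ is \emph{flat at cost $L$} if for every state $x$ there is a word $w$ with $|w|\le L$ and $N_\tau\bigl(B(x,100\tau).w\bigr)\le210$.
\end{definition}

For comparison, a ball of radius $100\tau$ in the real line needs $200$ sets.

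\begin{proposition}\label{prop.flat}
Let $0<\eps<1$, and let $R$ be large enough in terms of $\eps$ alone. Suppose that
\[
N_\sigma\bigl(B(y,R\sigma).e\bigr)\le R^{2-\eps}
\]
for some $\sigma\ge1$, state $y$, and word $e$. Then some $\tau\in[\sigma,R\sigma]$ is flat at cost $R(|e|+D)$.
\end{proposition}

The choice of a good scale and the appeal to Theorem~\ref{thm.mz} follow Gromov's proof of the polynomial growth theorem~\cite{Gromov}, in the ultralimit form of~\cite{DW}. For scaling limits of vertex-transitive graphs, see~\cite{BFT}. In our setting there is no group to start with, and we obtain one from an idempotent.

\subsection{Covering a ball}\label{ss.cover}

Given a word $e$ and $\sigma\ge0$, set
\begin{equation}\label{eq.V}
V(r):=\min_{y\in Q}N_\sigma\bigl(B(y,r).e\bigr).
\end{equation}

\begin{lemma}\label{lem.cover}
Let $o$ attain the minimum $V(2r)$. For $\sigma\le\eta\le r$, the set $B(o,r).e$ is covered by at most $V(2r)/V(\eta)$ balls of radius $3\eta$ centered in it.
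\end{lemma}

\begin{proof}
Take a maximal subset $T$ of $B(o,r).e$ with pairwise distances greater than $3\eta$. Write each $t\in T$ as $y_t.e$ with $y_t\in B(o,r)$. The sets $B(y_t,\eta).e\subseteq B(t,\eta)$ lie in $B(o,2r).e$, and no set of diameter at most $\sigma$ meets two of them. Hence $|T|\,V(\eta)\le V(2r)$.
\end{proof}

\subsection{The limit monoid}\label{ss.limit}

\begin{proof}[Proof of Proposition~\ref{prop.flat}]
Assume that there is a sequence of counterexamples with $\eps$ fixed and $R\to\infty$. We omit its index from the notation, and set $L:=|e|+D$.

\smallskip
\emph{Step 1: choice of a scale.} Set $J:=\lfloor\log_2R\rfloor$, $\beta:=2-\eps/2$, and $a_j:=\log_2V(2^j\sigma)$. Then
\[
0\le a_0\le\dots\le a_J\le(2-\eps)(J+1).
\]
The sequence $a_j-\beta j$ drops by at least $\eps J/2-2$ in total, and by at most $2$ at each step. For large $J$ it therefore reaches a new minimum at least $\eps J/5$ times. At such an index $j$,
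\begin{equation}\label{eq.down}
a_j-a_{j-i}\le\beta i\qquad(0\le i\le j).
\end{equation}
For each $i\ge1$ we have $\sum_j(a_{j+i}-a_j)\le2iJ$. So, with $c_i:=20\,i\,2^i/\eps$, at most $2^{-i}\eps J/10$ indices satisfy $a_{j+i}-a_j>c_i$. We can thus choose $j$ between $\sqrt J$ and $J-\sqrt J$ satisfying~\eqref{eq.down} as well as
\begin{equation}\label{eq.up}
a_{j+i}-a_j\le c_i\qquad(1\le i\le J-j).
\end{equation}
Set $s:=2^j\sigma$ and $K:=\lfloor\sqrt J\rfloor-1$. Note that $s/\sigma\to\infty$.

Fix a state $o$. For $0\le k\le K$, let $o_k$ attain $V(2^{k+1}s)$. Let $e_k$ consist of a move from $o$ to $o_k$, then $e$, and then a move from $o_k.e$ to $o$. Each $e_k$ fixes $o$, and hence maps every ball around $o$ into itself. The product $e_*:=e_0\cdots e_K$ has length at most $2\sqrt J L$. By Lemma~\ref{lem.cover}, \eqref{eq.down} and~\eqref{eq.up}, for $0\le i,k\le K$,
\begin{equation}\label{eq.cover}
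B(o,2^ks).e_*\text{ is covered by }2^{c_{k+1}+\beta i}\text{ balls of radius }3\cdot2^{-i}s.
\end{equation}

\smallskip
\emph{Step 2: the limit.} Fix a nonprincipal ultrafilter, and let $(Z,o)$ be the ultralimit of the pointed spaces $(Q,d/s,o)$. Its points are the sequences of states at distance $O(s)$ from $o$, with any constant, identified when their limit distance is zero. The space $Z$ is complete, and it is geodesic since $s\to\infty$.

A sequence of words $w$ with $|w|/(RL)\to0$ and $d(o,o.w)/s$ bounded induces a $1$-Lipschitz self-map of $Z$. These maps form a monoid $M$, which contains $e_*$ and is transitive on $Z$ thanks to moves. Composition of $1$-Lipschitz maps is jointly continuous for pointwise convergence, so the pointwise closure $\overline M$ is a topological monoid. Let $M_o$ be the stabilizer of $o$ in $\overline M$, and let $S\subseteq M_o$ be the closure of $M_oe_*$. Then $M_oS\subseteq S$.

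By~\eqref{eq.cover}, the closure $Z_k$ of $B(o,2^k).e_*$ in $Z$ is compact and has Hausdorff dimension at most $\beta$. Every element of $S$ maps $B(o,2^k)$ into $Z_k$. So $S$ is compact by Tychonoff's theorem, and Theorem~\ref{thm.compact} gives an idempotent $p\in S$ such that $pSp$ is a group.

\smallskip
\emph{Step 3: the image of $p$.} The set $Y:=Z.p$ is a $1$-Lipschitz retract of $Z$, so it is closed and geodesic. Since $Y\cap B(o,2^k)=B(o,2^k).p\subseteq Z_k$, it is proper and has Hausdorff dimension at most $\beta<2$.

For $f\in M_o$, the element $pfp=p(fp)p$ has an inverse in $pSp$, which is again $1$-Lipschitz. Hence $fp$ restricts to a bijective isometry of $Y$. Now take $y\in Y$, and choose $f,h,h'\in M$ with
\[
o.f=y,\qquad y.h=o,\qquad o.hph'=o.
\]
Both $fph$ and $hph'$ fix $o$, so $(fp)(hp)$ and $(hp)(h'p)$ are bijective isometries of $Y$. The first shows that $hp$ maps $Y$ onto $Y$, and the second that it preserves distances on $Y$. As $y.hp=o$, the isometry group of $Y$ is transitive. By Theorem~\ref{thm.mz}, $Y$ is a point, a line, or a circle. In all cases, $B(o,1).p$ is covered by $205$ balls of radius $1/205$.

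\smallskip
\emph{Step 4: back to the automata.} The compact set $Z_0$ lies in $B(o,1)$. By equicontinuity, some $f\in M$ is within $10^{-5}$ of $p$ on $Z_0$. Then $B(o,1).e_*f$ is covered by $205$ balls of radius $1/205+10^{-5}<1/202$. Represent $e_*f$ by words $w$ and the centers by states. For almost all indices, the balls of radius $s/202$ around these states cover $B(o,s).w$; otherwise the exceptional states would define an exceptional point of $B(o,1)$.

Set $\tau:=\lfloor s/100\rfloor$. For almost all indices we have $\max(100,\sigma,s/101)\le\tau\le R\sigma$ and $D+|w|\le RL$. Preceding $w$ by a move to $o$ shows that $\tau$ is flat at cost $RL$, a contradiction.
\end{proof}

\section{Thin sets and folding}\label{sec.thin}

We now pass from local to global information. In Section~\ref{ss.thin} we define thin sets and show that they resemble a path or a cycle. In Section~\ref{ss.transfer} we use them to carry flatness from a small scale to a large one, at a cost linear in the ratio of the scales. Thin sets are folded in Section~\ref{ss.fold}.

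\subsection{Thin sets}\label{ss.thin}

\begin{definition}
Let $\tau\ge100$ be an integer. A connected set $X$ is \emph{$\tau$-thin} if it has a partition into parts of diameter at most $\tau$ such that each ball of radius $99\tau$ meets at most $210$ parts.
\end{definition}

Connected subsets of $\tau$-thin sets are $\tau$-thin.

\begin{lemma}\label{lem.chart}
If $X$ is $\tau$-thin, there is a surjection $\phi$ from $X$ onto the vertices of a path or cycle $H$ such that, for $x,y\in X$,
\begin{align}
d(x,y)&\le1.01\,\tau\,d_H(\phi(x),\phi(y))+O(\tau),\label{eq.a}\\
d_H(\phi(x),\phi(y))&\le1.07\,d_X(x,y)/\tau+O(1).\label{eq.b}
\end{align}
If moreover $X$ has diameter at most $2r$ for $d_X$, then
\begin{equation}\label{eq.linear}
N_\eta(X)=O(1+r/\eta)\qquad\text{for all }\eta\ge\tau.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the connected graph on the parts in which two parts are adjacent if they contain comparable states. If the parts of $x$ and $y$ are at distance $j$ in $G$, then
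\[
d(x,y)\le(j+1)\tau+j\qquad\text{and}\qquad j\le210\left\lceil\frac{d_X(x,y)}{198\tau}\right\rceil.
\]
The second inequality holds because a walk of length $198\tau$ lies in a ball of radius $99\tau$. By the first, a ball of radius $70$ in $G$ has at most $210$ vertices. So $G$ does not contain three paths of length $70$ which start at a common vertex and are otherwise disjoint. By Lemma~\ref{lem.graph}, all vertices of $G$ lie within distance $420$ of an isometrically embedded path or cycle $H$. Let $\phi(x)$ be a vertex of $H$ nearest to the part of $x$. Then~\eqref{eq.a} and~\eqref{eq.b} follow.

For the last statement, $H$ has $O(1+r/\tau)$ vertices by~\eqref{eq.b}. So does $G$, whose degrees are bounded. This gives~\eqref{eq.linear} when $\eta/\tau$ is at most a large absolute constant. For larger $\eta$, cut $H$ into arcs of length about $\eta/(2\tau)$ and use~\eqref{eq.a}.
\end{proof}

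\begin{lemma}\label{lem.thin}
Let $\tau$ be flat at cost $L$, and let $X$ be connected.
\begin{enumerate}[(i)]
\item Some word of length at most $L\,N_\tau(X)$ maps $X$ onto a $\tau$-thin set.
\item If $X$ lies in a ball of radius $r\ge\tau$, some word of length $O(Lr^2/\tau^2)$ does so.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Partition $X$ into $N_\tau(X)$ parts of diameter at most $\tau$. If more than $210$ of them meet some ball $B(x,99\tau)$, then these lie in $B(x,100\tau)$, and a word of length at most $L$ strictly decreases $N_\tau$. Repeat.

(ii) Suppose that $B(x,j\tau).w$ is $\tau$-thin, as is the case for $j=0$ and $w$ empty. By~\eqref{eq.linear}, it is covered by $O(j+1)$ sets of diameter at most $\tau$. So $B(x,(j+1)\tau).w$ is covered by $O(j+1)$ balls of radius $2\tau$. Applying flatness to the image of each of these balls in turn brings $N_\tau$ down to $O(j+1)$, and we then apply (i). This step costs $O((j+1)L)$ letters. Sum over $j<r/\tau$.
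\end{proof}

\subsection{Large flat scales}\label{ss.transfer}

The exponent $1/2$ of Theorem~\ref{thm.main} arises here: among $n$ states, quadratic growth cannot last over a range of scales much wider than $\sqrt n$.

\begin{proposition}\label{prop.transfer}
Let $0<\eps<1/2$, let $n$ be large in terms of $\eps$, and let $s\ge n^{1/2+\eps}$. Then some $\tau\in[s,sn^\eps]$ is flat at cost $O_\eps(Dn^{1/2+2\eps})$.
\end{proposition}

\begin{proof}
Fix $R$ large in terms of $\eps$, and set $\lambda:=14R$. Let $v(r)$ be the least size of a ball of radius $r$. This is~\eqref{eq.V} for $\sigma=0$ and $e$ empty. Since $1\le v\le n$, for any $a\ge1$ and integer $k\ge1$ there is $\eta\in\{a,\lambda a,\dots,\lambda^{k-1}a\}$ with $v(\lambda\eta)\le n^{1/k}v(\eta)$. By Lemma~\ref{lem.cover},
\begin{equation}\label{eq.pigeon}
\text{some }B(o,7R\eta)\text{ is covered by at most }n^{1/k}\text{ balls of radius }3\eta\text{ centered in it.}
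\end{equation}

First take $a=sn^{-1/2-\eps}$ and $k=\lfloor\log_\lambda n^{1/2+\eps}\rfloor$. As $n\to\infty$, the quantity $n^{1/k}$ tends to $\lambda^{2/(1+2\eps)}$. This is less than $R^{2-\eps}$, because $2/(1+2\eps)<2-\eps$ and $R$ is large. Proposition~\ref{prop.flat}, with $\sigma=7\eta$ and $e$ empty, gives a scale
\[
\tau_0\in[sn^{-1/2-\eps},s]
\]
which is flat at cost $RD$.

Next take $a=s$ and $k=\lfloor\log_\lambda n^\eps\rfloor$, so that $n^{1/k}=O_\eps(1)$. With the new $\eta$ and $o$, let $X$ be the union of shortest paths from $o$ to the centers in~\eqref{eq.pigeon}, one for each center. Then
\[
N_{\tau_0}(X)=O_\eps(\eta/\tau_0)=O_\eps(n^{1/2+2\eps}).
\]
By Lemma~\ref{lem.thin}(i), $X.e$ is $\tau_0$-thin for some word $e$ of length $O_\eps(Dn^{1/2+2\eps})$. By~\eqref{eq.linear}, $N_\eta(X.e)=O(R)$ with an absolute constant. Every state of $B(o,7R\eta).e$ is within $3\eta$ of $X.e$, so
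\[
N_{7\eta}\bigl(B(o,7R\eta).e\bigr)=O(R)\le R^{2-\eps}.
\]
A second application of Proposition~\ref{prop.flat} concludes the proof.
\end{proof}

\subsection{Folding}\label{ss.fold}

A ball centered at the end of a path fits into a ball of half the radius. A cycle has no end, and we first break it by a degree argument.

\begin{proposition}\label{prop.fold}
Let $\Omega$ be a component of the order, and $z$ a word such that $X:=\Omega.z$ is $\tau$-thin. Then some word of length $O\bigl((|z|+D)\log n\bigr)$ maps $\Omega$ into a ball of radius $O(\tau)$.
\end{proposition}

The proof rests on the following lemma, in which we keep the same notation.

\begin{lemma}\label{lem.height}
There are a word $z'$ of length at most $2|z|+D$ and a function $F:\Omega\to\Z$ such that, for $x,y\in\Omega$,
\begin{align}
d(x.z',y.z')&\le1.01\,\tau\,|F(x)-F(y)|+O(\tau),\label{eq.F1}\\
|F(x)-F(y)|&\le1.1\,d(x,y)/\tau+O(1).\label{eq.F2}
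\end{align}
\end{lemma}

\begin{proof}
Take $\phi:X\to H$ as in Lemma~\ref{lem.chart}. If $H$ is a path, view it as an interval of $\Z$ and set $z':=z$ and $F(x):=\phi(x.z)$. If $H$ is a cycle of length $O(1)$, set $z':=z$ and $F:=0$. We may thus assume that $H=\Z/m\Z$, where $m$ is much larger than all the absolute constants below.

By~\eqref{eq.b}, $\phi$ changes by $O(1)$ along an edge of $X$. So its values along a walk $(x_j)$ in $X$ lift to integers $(t_j)$ with steps $O(1)$, uniquely up to translation. For a closed walk, the total change divided by $m$ is its \emph{winding number}.

Call $g=uz$ a \emph{return word} if $u$ is a move sending one, and hence every, state of $X$ into $\Omega$. Return words map $X$ into itself, any state of $X$ is sent to any other by one of them, and
\begin{equation}\label{eq.return}
d_X(x.g,y.g)\le d(x,y)\qquad(x,y\in X).
\end{equation}

We claim that a return word $g$ multiplies all winding numbers by one integer $\deg g$. Choose a section $\psi$ of $\phi$, and set $\bar g(i):=\phi(\psi(i).g)$. By~\eqref{eq.a}, the distances $d(\psi(i),\psi(i+1))$ and $d(x,\psi(\phi(x)))$ are $O(\tau)$. By~\eqref{eq.return} and~\eqref{eq.b}, it follows that $\bar g$ has steps $O(1)$, and that
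\[
\phi(x.g)=\bar g(\phi(x))+\theta(x)
\]
for integers $\theta(x)=O(1)$. Lift $\bar g$ to a map $\tilde g:\Z\to\Z$ with steps $O(1)$. Then $\tilde g(t+m)=\tilde g(t)+m\deg g$ for some integer $\deg g$. If $(t_j)$ lifts a closed walk $(x_j)$, then $\bigl(\tilde g(t_j)+\theta(x_j)\bigr)$ lifts its image under $g$. This proves the claim.

By Lemma~\ref{lem.pinch}, applied to the poset $X$, some product of return words collapses $X$. So if some closed walk has nonzero winding number, then some return word $g$ has degree $0$. Otherwise let $g$ be the empty word. In both cases, $z':=zg$ maps every closed walk of $\Omega$ to a closed walk of $X$ with winding number $0$. Hence $x\mapsto\phi(x.z')$ lifts to a function $F:\Omega\to\Z$ which changes by $O(1)$ along edges.

Now~\eqref{eq.F1} follows from~\eqref{eq.a}. For~\eqref{eq.F2}, fix an integer $A$ such that $0.03A$ exceeds the additive constant in~\eqref{eq.b}. Along a path of length at most $A\tau$ in $\Omega$, the value $\phi(x.z')$ stays within $1.1A$ of its initial value. As $m$ is large, so does $F$. It remains to cut a shortest path from $x$ to $y$ into $\lceil d(x,y)/(A\tau)\rceil$ such pieces.
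\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.fold}]
Let $o\in\Omega$ maximize $F$. By~\eqref{eq.F2}, the values of $F$ on $B(o,r)$ span an interval of length at most $1.1r/\tau+O(1)$. As the ball is connected, it contains a state $c$ whose value is within $O(1)$ of the midpoint. By~\eqref{eq.F1},
\[
B(o,r).z'\subseteq B\bigl(c.z',\,0.6\,r+O(\tau)\bigr).
\]
Thus a move followed by $z'$ maps any ball of radius $r$ into a ball of radius $0.6r+O(\tau)$. Start from $r=n$ and repeat $O(\log n)$ times.
\end{proof}

\section{Reset words of strongly connected automata}\label{sec.reset}

In this section we assemble the proof of Theorem~\ref{thm.main}. We first treat a single stable order, and then show that only logarithmically many steps of a chain need to be paid for.

\begin{proposition}\label{prop.component}
Under the assumptions of Section~\ref{sec.flat}, any component $\Omega$ is collapsed by a word of length $O_\eps(Dn^{1/2+\eps})$, for every $\eps>0$.
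\end{proposition}

\begin{proof}
It suffices to obtain the exponent $1/2+9\eps$ for $\eps<1/2$. By Lemma~\ref{lem.pinch}, we may assume that $n$ is large in terms of $\eps$.

Suppose that a word $z$ maps $\Omega$ into a ball of radius $r\ge n^{1/2+4\eps}$. By Proposition~\ref{prop.transfer}, some $\tau\in[rn^{-3\eps},rn^{-2\eps}]$ is flat at cost $O_\eps(Dn^{1/2+2\eps})$. By Lemma~\ref{lem.thin}(ii), $\Omega.zw$ is $\tau$-thin for some $w$ of length $O_\eps(Dn^{1/2+8\eps})$. Proposition~\ref{prop.fold} then gives a word of length
\[
O_\eps\bigl((|z|+Dn^{1/2+8\eps})\log n\bigr)
\]
which maps $\Omega$ into a ball of radius $O(\tau)\le rn^{-\eps}$.

Start with $r=n$ and $z$ empty. After at most $1/\eps$ such steps the radius is below $n^{1/2+4\eps}$, and the word has length $O_\eps\bigl(Dn^{1/2+8\eps}(\log n)^{1/\eps}\bigr)$. Lemma~\ref{lem.pinch} finishes with at most $2Dn^{1/2+4\eps}$ further letters.
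\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Assume $n\ge2$, and take $\pi_0,\dots,\pi_\ell$ as in Definition~\ref{def.chain}. Let $c_i$ be the least number such that each $\pi_i$-class is collapsed by a word of length at most $c_i$. Let $m_i$ be the least size of a $\pi_i$-class. Quotients have at most $n$ states and diameter at most $D$, so Proposition~\ref{prop.component} gives
\[
c_{i+1}\le c_i+\Theta,\qquad\text{where }\Theta=O_\eps(Dn^{1/2+\eps/2}).
\]

Given $i$, let $j\ge i$ be the largest index such that some $\pi_j$-class is also a $\pi_i$-class. Any $\pi_j$-class is sent into that one by a move, so $c_j\le c_i+D$. If $j<\ell$, then every $\pi_{j+1}$-class contains at least two $\pi_i$-classes. Therefore
\[
m_{j+1}\ge2m_i\qquad\text{and}\qquad c_{j+1}\le c_i+D+\Theta.
\]
Starting from $c_0=0$ and $m_0=1$, we obtain $c_\ell\le(1+\log_2n)(D+\Theta)$.
\end{proof}

\section{Aperiodic automata in $\EDS$}\label{sec.eds}

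In this section we prove Theorem~\ref{thm.eds}. We treat actions by partial injections in Section~\ref{ss.injections}, and reduce to them through simple modules in Section~\ref{ss.reduction}.

\subsection{Partial injections}\label{ss.injections}

We use random powers of letters with a heavy-tailed exponent. Walks of this kind have been studied on nilpotent groups~\cite{SZ}.

\begin{proposition}\label{prop.injective}
Let the letters act by partial injections on a set $B$ of size $b$, generating an aperiodic monoid. If some word is nowhere defined, then so is some word of length $O(b\log^3(2b))$.
\end{proposition}

\begin{proof}
For $f\in\R^B$ set $(wf)(q):=f(q.w)$, with value $0$ at undefined arguments. By injectivity, $\|wf\|\le\|f\|$ in the Euclidean norm. Set $K:=\lceil\log_2b\rceil$.

For $q\in B$, choose a letter $a=a_q$ which does not fix $q$. The defined terms of the sequence $q.a^i$ are distinct. Indeed, a repetition would give $q.a^i=q$ for some $i>0$ by injectivity, and then $q.a=q$ by aperiodicity. In particular, $q.a^i$ is undefined for $i\ge2^K$. Set
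\[
A_j:=2^{-j}\sum_{0\le i<2^j}f(q.a^i),\qquad
\delta_j:=2^{-j}\sum_{0\le i<2^j}(f-a^{2^j}f)(q.a^i).
\]
Then $A_0=f(q)$, $A_j-A_{j+1}=\delta_j/2$, and $A_K=\delta_K$. Applying the Cauchy--Schwarz inequality twice,
\begin{equation}\label{eq.sobolev}
f(q)^2\le(K+1)\sum_{j=0}^K\delta_j^2\le(K+1)\sum_{j=0}^K2^{-j}\|f-a_q^{2^j}f\|^2.
\end{equation}

Draw a random word as follows: choose $a_q^{2^j}$ with probability $2^{-j-2}/b$, for $q\in B$ and $0\le j\le K$, and the empty word otherwise. Its expected length is $(K+1)/4$. Its mean operator $P$ is a convex combination of the identity and of the operators $(1+a_q^{2^j})/2$, the latter with weights $2^{-j-1}/b$. By the parallelogram law,
\[
\|(f+wf)/2\|^2\le\|f\|^2-\tfrac14\|f-wf\|^2.
\]
Convexity and~\eqref{eq.sobolev} now give
\[
\|Pf\|^2\le\Bigl(1-\frac1{8b(K+1)}\Bigr)\|f\|^2.
\]
Multiply $T:=\lceil16b(K+1)\ln(4b)\rceil$ independent such words. The domain of the product has expected size $\langle\mathbf1,P^T\mathbf1\rangle\le1/4$. By Markov's inequality, with probability at least $1/2$ the product is nowhere defined and has length at most $T(K+1)$.
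\end{proof}

\subsection{Reduction to simple modules}\label{ss.reduction}

The following lemma, and the passage to composition factors, are the approach of Almeida and Steinberg~\cite{AS} specialized to the aperiodic case.

\begin{lemma}\label{lem.monomial}
Let $M$ be an aperiodic monoid in $\EDS$. Every simple $\R M$-module has a basis on which $M$ acts by partial injections, with undefined values read as zero.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{ss.simple}. Suppose that $p_{\lambda i}=p_{\lambda'i}=p_{\lambda'i'}=1$. Then $e=(i,\lambda)$, $f=(i,\lambda')$, and $g=(i',\lambda')$ are idempotents with $ef=f=fg$, $fe=e$, and $gf=g$. They are therefore $\JJ$-equivalent in the submonoid generated by the idempotents. So $eg\in J$, that is, $p_{\lambda i'}=1$.

This shows that any two rows of the matrix are equal or have disjoint supports. By Theorem~\ref{thm.cmp}, the distinct rows form a basis of the simple module, and $M$ acts on this basis by partial maps. Moreover, each element of $J$ is defined on exactly one basis vector. If $v.a=v'.a\ne0$ for basis vectors $v,v'$, choose $x\in J$ with $v.ax\ne0$. Then $ax$ lies in $J$ and is defined on both $v$ and $v'$, so $v=v'$.
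\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.eds}]
Let $U\subseteq\R Q$ be the submodule spanned by the differences of states. A word is a reset word if and only if it annihilates $U$. Take a composition series $0=U_0\subset\dots\subset U_k=U$, with factors of dimensions $b_1,\dots,b_k$. Each factor is annihilated by a reset word. By Lemma~\ref{lem.monomial} and Proposition~\ref{prop.injective}, there are words $w_i$ of length $O(b_i\log^3(2b_i))$ with $U_i.w_i\subseteq U_{i-1}$. Then $w_k\cdots w_1$ is a reset word, and we conclude using $\sum_ib_i=n-1$.
\end{proof}

\section{Further questions}\label{sec.problems}

The constant in Theorem~\ref{thm.main} comes from a compactness argument and is not explicit.

\begin{problem}
Give an effective proof of Proposition~\ref{prop.flat}.
\end{problem}

Steps 1--3 of that proof adapt to any polynomial growth rate, and produce a homogeneous manifold of higher dimension. It is Section~\ref{sec.thin} which is specific to dimension one.

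\begin{problem}
Can the factor $n^{1/2+\eps}$ in Theorem~\ref{thm.main} be replaced by $n^\eps$? Does Theorem~\ref{thm.eds} hold for all synchronizing aperiodic automata?
\end{problem}

\appendix

\section{Graphs without long tripods}\label{app.graphs}

A \emph{$k$-tripod} in a graph consists of three paths of length $k$ which start at a common vertex and are otherwise disjoint.

\begin{lemma}\label{lem.graph}
Let $G$ be a finite connected graph without a $k$-tripod. Then all vertices of $G$ lie within distance $6k$ of some isometrically embedded path or cycle.
\end{lemma}

\begin{proof}
If $G$ has an isometric cycle of length greater than $2k$, then a vertex at distance $k$ from it would give a tripod, and we are done. Assume otherwise. A cycle which is not isometric splits along a shortcut into two shorter closed walks. Hence every closed walk is a sum modulo $2$ of cycles of length at most $2k$.

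Let $P=(p_0,\dots,p_m)$ be a shortest path between two vertices at maximal distance. If a vertex is at distance at least $k$ from $P$, then any nearest vertex $p_i$ has $i<k$ or $i>m-k$, since there is no tripod. Suppose that some vertex $c$ is at distance greater than $6k$ from $P$. Then $m>6k$, and by symmetry we may assume that $c$ has a nearest vertex $p_i$ with $i<k$.

Define the \emph{level} of a vertex as its distance from $p_0$. By the above, no vertex at distance exactly $k$ from $P$ has level in $[2k,4k]$. Let $U$ be the set of vertices at distance less than $k$ from $P$. Let $E$ be the set of edges within $U$ which join levels $3k$ and $3k+1$. A cycle of length at most $2k$ containing an edge of $E$ stays in levels $[2k,4k]$. It therefore stays in $U$ and has an even number of edges in $E$. It follows that every closed walk uses $E$ an even number of times.

A shortest path from $c$ to $p_i$ meets $U$ only in levels below $2k$. Continued along $P$ to $p_m$, it uses $E$ exactly once. So a shortest path from $c$ to $p_m$ also uses $E$, and passes through a vertex of $U$ of level $3k$. Its length exceeds $5k+(m-3k)>m$, a contradiction.
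\end{proof}

\end{document}
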